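# Q-universal varieties of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of lattices of quasivarieties of semigroups. The problem considered is which semigroup varieties are Q-universal, that is, have a lattice of subquasivarieties from which all such lattices can be obtained by taking sublattices and homomorphic images. We solve it for all varieties without nontrivial groups: such a variety either has finitely many subquasivarieties or is Q-universal, and explicit identities tell the two cases apart. In particular, a variety of bands is Q-universal exactly when it contains a band that is not normal. We also show that every finitely generated semigroup variety that is not residually finite is Q-universal.

## 1 Introduction

The problem of describing lattices of quasivarieties goes back to Birkhoff and Mal'cev; see [1, 11]. Sapir [21] introduced the notion that measures how complicated such a lattice can be. Write $L_q(\mathsf K)$ for the lattice of subquasivarieties of a quasivariety $\mathsf K$ of finite type. Then $\mathsf K$ is *Q-universal* if, for every quasivariety $\mathsf M$ of finite type, $L_q(\mathsf M)$ is a homomorphic image of a sublattice of $L_q(\mathsf K)$. The first examples consisted of commutative 3-nilpotent semigroups [21]. At the opposite end, Sapir had investigated the locally finite semigroup varieties with finitely or countably many subquasivarieties [19, 20].

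Much less is known about where Q-universality begins. Demlová and Koubek established it for the varieties generated by certain small semigroups [6]. They also classified the Q-universal varieties among those in which every $\mathcal J$-class containing a group is a singleton [7]. For bands, Adams and Dziobiak [3] proved that the left and the right seminormal bands are Q-universal, and Sapir did the same for the quasinormal ones (see the account in [6]). Normal bands, on the other hand, form only finitely many quasivarieties [9].

This leaves the left and the right regular bands. Sapir showed that they have uncountably many subquasivarieties (see [12]), but as far as we know their Q-universality has remained undecided. Our first result completes the classification.

**Theorem 1.** *A variety of bands is Q-universal if and only if it contains a band that is not normal.*

The main result of the paper applies to arbitrary semigroup varieties. Recall that a *normal orthogroup* is a union of groups whose idempotents form a normal band.

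**Theorem 2.** *Let $\mathsf V$ be a variety of semigroups that is not Q-universal. Then one of the following holds:*

- *(a) $\mathsf V$ consists of inflations of normal orthogroups, and its finite groups have abelian Sylow subgroups;*
- *(b) $\mathsf V$ satisfies $xy=x^{n+1}y$ and $x^ny^nz=y^nx^nz$ for some $n\ge1$, and its finite groups are abelian;*
- *(c) the left-right dual of (b).*

A variety is *combinatorial* if all its groups are trivial. For these varieties we obtain a complete answer, which extends the classification of Q-universal varieties in [7].

**Theorem 3.** *A combinatorial variety of semigroups has finitely many subquasivarieties if it satisfies one of the systems*
$$\{xy=x^2y^2=(xy)^2,\ xyzt=xzyt\},\quad \{xy=x^2y,\ xyz=yxz\},\quad \{xy=xy^2,\ xyz=xzy\}.$$
*Otherwise it is Q-universal.*

The conditions in Theorem 2 are close to those found by Golubov and Sapir [10] and McKenzie [13] for residual finiteness. This leads to the following statement.

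**Theorem 4.** *If the variety generated by a finite semigroup is not residually finite, then it is Q-universal.*

Section 2 sets up a criterion for Q-universality. It is applied to combinatorial varieties in Section 3, which yields Theorem 1, and to varieties with nontrivial groups in Section 4. Theorem 2 is proved in Section 5. Section 6 derives Theorems 3 and 4 and shows that the converse of Theorem 4 fails.

## 2 Preliminaries and notation

We refer to [5, 17] for semigroups and to [11] for quasivarieties. A semigroup $S$ is an *inflation* of a subsemigroup $T$ if there is a retraction $r:S\to T$ with $st=r(s)r(t)$ for all $s,t$. In a periodic semigroup, $s\mathrel{\mathcal J}st$ implies $s\mathrel{\mathcal R}st$, and $s\mathrel{\mathcal J}s^2$ implies that $s$ lies in a subgroup. Q-universality is invariant under left-right duality and passes to larger varieties.

Let a semigroup $M$ act on the left on a set $\Omega$. We extend the product of $M$ and the action to an associative product in two ways:

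- $\mathcal N(M,\Omega)=M\sqcup\Omega\sqcup\{0\}$, where all remaining products are $0$;
- $\mathcal L(M,\Omega)=M\sqcup\Omega$, where the elements of $\Omega$ are left zeros.

Let $P=\{\mathbf e,\mathbf a,0\}$ be the semigroup whose only nonzero products are $\mathbf{ee}=\mathbf e$ and $\mathbf{ea}=\mathbf a$. The Rees quotient of $M\times P$ by $M\times\{0\}$ is $\mathcal N(M,M)$. Consequently,
$$\mathcal N(M,\Omega)\in\operatorname{var}\{M,P\}\quad\text{whenever }\Omega\text{ is a quotient of the left }M\text{-set }M.\tag{1}$$

The following varieties play a special role:

- $\mathsf N$, defined by $xy=yx$ and $x^2=xyz=0$;
- $\mathsf{LM}$, defined by $xyz=xy$;
- $\mathsf{RA}$, generated by all $\mathcal N(M,\Omega)$ with $M$ a right zero semigroup;
- $\mathsf{LRB}$, the left regular bands, defined by $x^2=x$ and $xyx=xy$;
- $\mathsf{PL}$, generated by $P$ and the left zero semigroups.

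We call these five varieties and the duals of the last four the *nine basic varieties*.

We use the following known results.

**(F1)** A completely regular semigroup is orthodox if its completely simple subsemigroups are. A variety of bands containing neither $\mathsf{LRB}$ nor its dual consists of normal bands [17].

**(F2)** There are only finitely many quasivarieties of normal bands [9].

**(F3)** The variety defined by $xy=x^{n+1}y$ and $xyz=yxz$ is residually finite. So is every variety of inflations of normal orthogroups whose groups lie in the variety generated by a finite group with abelian Sylow subgroups. This is the sufficiency part of the classification in [10, 13]; the case of groups is due to Ol'shanskii [16].

**(F4)** The subsemilattice lattices of semilattices satisfy no nontrivial lattice identity [8].

Our criterion is a variant of that of Adams and Dziobiak [2]. It only asks us to control homomorphisms on some marked pairs of elements.

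Let $I$ be a countably infinite set. From now on, $X$ and $Y$ range over its nonempty finite subsets. Suppose that for each $X$ we have a finite semigroup $S_X$ and, for each $i\in X$, a *marked pair* of distinct elements of $S_X$. For a homomorphism $h$ with domain $S_X$, let $\operatorname{sep}(h)$ be the set of $i\in X$ whose marked pair is not identified by $h$. We call the family $(S_X)$ *selective* if, for all $X$ and $Y$:

**(A)** $S_{X\cup Y}$ embeds in $S_X\times S_Y$;

**(B)** every homomorphism $h:S_X\to S_Y$ has $\operatorname{sep}(h)=\emptyset$ or $\operatorname{sep}(h)=Y$.

Let $\mathbb S$ be the lattice of all families of finite subsets of $I$ that contain $\emptyset$ and are closed under finite unions.

**Lemma 2.1.** *For every quasivariety $\mathsf M$ of finite type, $L_q(\mathsf M)$ is a homomorphic image of a sublattice of $\mathbb S$.*

*Proof.* A failure of an identity in a subsemilattice lattice is witnessed by finitely many elements, hence in a finite semilattice. Every finite semilattice embeds in the nonempty finite subsets of $I$ under union. By (F4), $\mathbb S$ therefore satisfies no nontrivial identity. Thus the countably generated free lattice embeds in $\mathbb S^\omega$.

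Partition $I$ into infinitely many infinite blocks. Restricting families to the subsets of each block maps $\mathbb S$ homomorphically onto $\mathbb S^\omega$. It follows that, for every countable lattice $K$, the power $K^\omega$ is a homomorphic image of a sublattice of $\mathbb S$.

Take for $K$ the sublattice of $L_q(\mathsf M)$ generated by the subquasivarieties that are finitely based within $\mathsf M$. The decreasing sequences form a sublattice of $K^\omega$, and intersection maps it onto $L_q(\mathsf M)$. This map preserves meets. It preserves joins because $L_q(\mathsf M)$ is dually algebraic, so that joins distribute over meets of chains. ∎

**Proposition 2.2.** *A quasivariety $\mathsf K$ containing a selective family is Q-universal.*

*Proof.* For $\mathcal Y\in\mathbb S$, let $\mathsf K_{\mathcal Y}$ consist of the $T\in\mathsf K$ such that $\operatorname{sep}(h)\in\mathcal Y$ for every $X$ and every $h:S_X\to T$. Since the $S_X$ are finite, this class is defined by universal sentences. It is closed under products because $\mathcal Y$ contains $\emptyset$ and is closed under unions. So it is a quasivariety. By (B), it contains $S_Y$ for each nonempty $Y\in\mathcal Y$.

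Consider the pairs $(\mathsf Q,\mathcal Y)\in L_q(\mathsf K)\times\mathbb S$ such that
$$\{S_Y:\emptyset\ne Y\in\mathcal Y\}\subseteq\mathsf Q\subseteq\mathsf K_{\mathcal Y}.$$
They are closed under meets. They are closed under joins by (A), since the join of two members of $\mathbb S$ consists of the unions of a set from each. Every $\mathcal Y$ occurs, paired with $\mathsf K_{\mathcal Y}$.

Finally, $\mathsf Q$ determines $\mathcal Y$: the identity map of $S_Y$ shows that $S_Y\in\mathsf Q$ only if $Y\in\mathcal Y$. The pairs thus form the graph of a homomorphism from a sublattice of $L_q(\mathsf K)$ onto $\mathbb S$, and Lemma 2.1 applies. ∎

Several of our families use the familiar device of cycles of squarefree length. In those constructions, $I$ is an infinite set of primes greater than $20$, and we write $n=\prod_{i\in X}i$ and $m=\prod_{i\in Y}i$.

**Lemma 2.3.** *Fix $k\ge1$. Suppose that each $S_X$ has elements $z_x$ $(x\in\mathbb Z)$ with $z_x=z_y$ exactly when $x\equiv y\pmod{kn}$. Suppose also that every homomorphism $h:S_X\to S_Y$ that is not constant on these elements satisfies*
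$$h(z_x)=h(z_y)\iff x\equiv y\pmod{km}.\tag{2}$$
*Then (B) holds for the marked pairs $(z_0,z_{kn/i})$.*

*Proof.* Condition (2) forces $m\mid n$. Then $km\nmid kn/i$ if and only if $i\in Y$. ∎

When we analyse a homomorphism $S_X\to S_Y$, a prime is added to the names of the sets and spaces that make up $S_Y$.

## 3 The nine basic varieties

For $\mathsf N$ and $\mathsf{LM}$, the next result overlaps with the work on small semigroups in [6, 7, 21]. One argument covers all three cases.

**Proposition 3.1.** *The varieties $\mathsf N$, $\mathsf{LM}$ and $\mathsf{RA}$ are Q-universal.*

*Proof.* Let $S_X=\{a_0,a_1,a_2\}\cup\{b_x,z_x:x\in\mathbb Z_n\}\cup\{0\}$, with $a_kb_x=z_{x+k}$. Add the following products:

- for $\mathsf N$, put $b_xa_k=z_{x+k}$;
- for $\mathsf{LM}$, make every $b_x$ and every $z_x$ a left zero;
- for $\mathsf{RA}$, put $a_ja_k=a_k$ and $a_kz_x=z_x$.

All other products are $0$. In the second case $0$ is only a left zero, and $(st)u=st=s(tu)$ for all $s,t,u$. In each case, $S_X$ lies in the stated variety. Reduction of the indices $x$ gives (A).

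Let $h:S_X\to S_Y$ be nonconstant on the $z_x$, and put $\alpha_k=h(a_k)$. Then
$$\alpha_k\,h(b_x)=h(z_{x+k}).$$
As $n$ is odd, the $\alpha_k$ are distinct. Left multiplication by each of them is nonconstant. In the last two cases this forces $\alpha_k=a_{\sigma k}$ for a permutation $\sigma$.

The same holds in the first case. Here each $\alpha_k$ is an $a$ or a $b$, so two of them, $\alpha_j$ and $\alpha_k$, are of the same kind. Hence $h(z_{x+j})=0$ if and only if $h(z_{x+k})=0$. It follows that no $h(z_x)$ is $0$, and then all three $\alpha_k$ are of the same kind. If $\alpha_k=b_{y_k}$, then $h(z_x)=z_{g(x)}$, where $g(x)\in y_0+\{0,1,2\}$ and $g(x+1)-g(x)=y_1-y_0$. This is impossible, since $y_1-y_0$ has order greater than $20$ in $\mathbb Z_m$.

In all three cases, the triple $(\alpha_0s,\alpha_1s,\alpha_2s)$ has distinct entries if $s$ is a $b$, and is constant otherwise. The triples obtained from $h(b_x)$ and $h(b_{x+1})$ share two entries. If one of them were constant, all would be. So every $h(b_x)$ is a $b$, and $h(z_x)=z_{g(x)}$ with $g(x+1)-g(x)=\sigma1-\sigma0$. This difference is a unit modulo $m$, which gives (2). ∎

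**Proposition 3.2.** *The varieties $\mathsf{LRB}$ and $\mathsf{PL}$ are Q-universal.*

*Proof.* Consider the graph on $\mathbb Z_{4n}$ with *short* edges $\{x,x+1\}$ and *long* edges $\{x,x+2\}$. Give $\{x,x+1\}$ colour $1$ or $2$ according to the parity of $x$. Give $\{x,x+2\}$ colour $3$ if $x\equiv0,1\pmod4$, and colour $4$ otherwise. Each vertex $x$ lies on exactly one edge $[x]_\alpha$ of each colour $\alpha$. The edges of any three colours form a connected spanning subgraph.

Put $z_x=[x]_0=\{x\}$, and let $\Omega$ be the set of all $[x]_\alpha$ with $0\le\alpha\le4$. Let $D=\{0,1,2,3,4\}$ be the semilattice in which distinct elements have product $0$. Define $M=D\times\mathbb Z_{4n}$ and its action on $\Omega$ by
$$(\alpha,x)(\beta,y)=(\alpha\beta,x),\qquad(\alpha,x)[y]_\beta=[x]_{\alpha\beta}.$$
The band $M$ is left regular, and hence so is $\mathcal L(M,\Omega)$. The map $(\alpha,x)\mapsto[x]_\alpha$ is equivariant, so $\mathcal N(M,\Omega)\in\mathsf{PL}$ by (1). Let $S_X$ be the first or the second of these semigroups, according to the variety. Reduction of vertices preserves colours and gives (A).

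Let $h:S_X\to S_Y$ be nonconstant on the $z_x$. We first show that
$$h(M)\subseteq M',\qquad h(\Omega)\subseteq\Omega'.\tag{3}$$
We use the fact that $z_x=(0,x)\mu\omega$ for all $\mu\in M$ and $\omega\in\Omega$.

Consider first $\mathcal N(M,\Omega)$. Every element of $h(\Omega)$ has square $h(0)$. If the idempotent $h(0)$ were in $M'$, it would be its own only square root, and $h$ would be constant on $\Omega$. So $h(0)=0$. Some $h(z_x)$ is nonzero, and by the above factorization no element of $M\cup\Omega$ is sent to $0$. This proves (3), as $M'$ consists of the nonzero idempotents and $\Omega'$ of the nonzero elements of square $0$.

Consider next $\mathcal L(M,\Omega)$. Suppose that some $h(z_x)$ lies in $M'$. Since $\Omega'$ is an ideal, the whole image then lies in $M'$. The first coordinate of $h$ is constant on the left zero semigroup $\Omega$. The second coordinate $r$ satisfies $r(st)=r(s)$, whence $r(z_x)=r(\alpha,x)=r([x]_\alpha)$. By connectedness, $h$ is constant on the $z_x$, a contradiction. As $\omega=\omega z_x$, we obtain $h(\Omega)\subseteq\Omega'$.

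Suppose now that some element of $M$ is sent into the ideal $\Omega'$. Then so is $\{0\}\times\mathbb Z_{4n}$. As $M'$ is a subsemigroup, the same holds for $\{\beta\}\times\mathbb Z_{4n}$ for at least three colours $\beta$. For these colours $h(\beta,x)$ is a left zero, so $h(z_x)=h(\beta,x)=h([x]_\beta)$. Connectedness gives a contradiction again, and (3) follows.

The rest of the proof is common to both cases. Since $(\alpha,x)(\alpha,y)=(\alpha,x)$ and $(\alpha,x)(0,y)=(0,x)$, we have $h(\alpha,x)=(f\alpha,gx)$ for an endomorphism $f$ of $D$ and a map $g:\mathbb Z_{4n}\to\mathbb Z_{4m}$. If $f0\ne0$, then $f$ is constant. In that case
$$h([x]_\alpha)=h(\alpha,x)h([x]_\alpha)=h(0,x)h([x]_\alpha)=h(z_x),$$
and $h$ would be constant on the $z_x$. Thus $f0=0$ and $h(z_x)=z_{gx}$.

The image of $[x]_\alpha$ is fixed by $(f\alpha,gx)$, so it is $[gx]_0$ or $[gx]_{f\alpha}$. Hence $g$ either contracts an edge of colour $\alpha$ or maps it onto an edge of colour $f\alpha$. Distinct colours cannot have the same nonzero image under $f$. So two edges with a common vertex are never mapped onto the same edge.

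In particular, if $g$ contracts one edge of a triangle, it contracts the whole triangle. The triangles $\{x,x+1,x+2\}$ cover all edges, and consecutive ones share an edge. As $g$ is nonconstant, it contracts no edge. It is therefore a graph homomorphism that is injective on the neighbours of each vertex.

A short edge lies in two triangles and a long edge in only one. Hence $g(x+1)-g(x)=\pm1$, and the sign is constant because $g(x+1)\ne g(x-1)$. This gives (2) with $k=4$. ∎

Theorem 1 follows from Proposition 3.2, (F1) and (F2).

## 4 Varieties with nontrivial groups

**Proposition 4.1.** *A periodic variety containing a completely simple semigroup that is not orthodox is Q-universal.*

*Proof.* In such a semigroup, two idempotents with nonidempotent product generate a $2\times2$ Rees matrix semigroup over a nontrivial finite cyclic group. So, for some prime $p$, the variety contains the Rees matrix semigroup $K$ over $(\mathbb F_p,+)$ with sandwich matrix $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$.

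Given finite sets $\Lambda$ and $J$, take in $K^{\Lambda\times J}$ the rows and columns indexed by the characteristic functions of the sets $\{\lambda\}\times J$ and $\Lambda\times\{j\}$. The corresponding sandwich entries form a basis of $\mathbb F_p^{\Lambda\times J}$. Passing to quotients, we see that the variety contains every finite Rees matrix semigroup over an $\mathbb F_p$-space spanned by its sandwich entries.

Choose $I$ with $p\notin I$. Let $W_X$ be the subring generated by $t$ in $\prod_{i\in X}\mathbb F_p[t]/(t^i-1)$, and put $t^\infty=0$. Define
$$S_X=(\mathbb Z_n\cup\{\infty\})\times W_X\times\{0,1,t\},\qquad(x,w,\lambda)(y,w',\mu)=(x,\ w+\lambda t^y+w',\ \mu),$$
and let $z_x=(0,t^x,0)$. These semigroups lie in the variety, and the natural projections give (A).

By [5, Theorem 3.11], a homomorphism $h:S_X\to S_Y$ has the form
$$h(x,w,\lambda)=(\tau x,\ c_x+\varphi(w)+d_\lambda,\ \sigma\lambda),$$
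where $\varphi$ is additive and $\varphi(\lambda t^x)=d_\lambda+\sigma(\lambda)t^{\tau x}+c_x$. Put $\alpha=\sigma(1)-\sigma(0)$ and $\beta=\sigma(t)-\sigma(0)$. Subtracting the equation for $\lambda=0$ from the other two gives constants $c,c'$ such that
$$\varphi(t^x)=\alpha t^{\tau x}+c,\qquad\varphi(t\cdot t^x)=\beta t^{\tau x}+c'\qquad(x\in\mathbb Z_n\cup\{\infty\}).\tag{4}$$
In particular,
$$\alpha t^{\tau(x+1)}-\beta t^{\tau x}=c'-c\qquad(x\in\mathbb Z_n).\tag{5}$$

Suppose that $h$ is nonconstant on the $z_x$. Choose $j\in Y$ such that the $j$th coordinate of $\varphi(t^x)$ is nonconstant on $\mathbb Z_n$. For the moment we work in this coordinate and read the finite values of $\tau$ modulo $j$.

By (4), $\alpha$ and $\beta$ are nonzero. Also $\alpha\ne\beta$, since otherwise $\varphi(t^{x+1})-\varphi(t^x)$ would be a constant annihilated by both $p$ and $n$. Thus $\sigma$ is a permutation, and $\alpha,\beta\in\{\pm1,\pm t,\pm(t-1)\}$.

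The map $y\mapsto\alpha t^y$ is injective on $\mathbb Z_j\cup\{\infty\}$, so by (5) the value $\tau x$ determines $\tau(x+1)$. Hence $\tau$ takes distinct values over its least period. That period is a divisor of $n$ other than $1$, so it exceeds $20$.

The element $c'-c$ involves at most four powers of $t$. Over one period, each of these occurs in $\alpha t^{\tau(x+1)}$ for at most two $x$, and in $\beta t^{\tau x}$ for at most two $x$. For some $x$, none of them occurs on the left of (5). Therefore $c'=c$ in the $j$th coordinate.

As $\tau$ is nonconstant on $\mathbb Z_n$, equation (5) now shows that $\tau x\ne\infty$ for all $x\in\mathbb Z_n$, and that $\alpha$ and $\beta$ have the same number of terms. This forces $\sigma(0)=0$ and $\{\alpha,\beta\}=\{1,t\}$. Taking $x=\infty$ in (4) then gives $\tau\infty=\infty$.

We return to the whole ring $W_Y$. By (4) with $x=\infty$, we have $c=c'=0$. By (5), $\tau(x+1)-\tau x$ is a constant $\pm1$ in $\mathbb Z_m$. Since $\varphi(t^x)=\alpha t^{\tau x}$, condition (2) holds. ∎

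The remaining constructions use vector spaces in place of cycles. Fix a prime $p$, and let $F=\mathbb F_p$ and $I=\{1,2,\dots\}$. For $i\ge0$, choose fields $K_i=F(\theta_i)$ whose degrees are distinct primes greater than $|\mathrm{GL}_3(F)|$. For $i\ge1$, choose nonzero $F$-linear maps $J_i:K_0\to K_i$. Put
$$U_X=K_0\oplus\bigoplus_{i\in X}K_i,$$
and write $1_i$ for the identity of $K_i$. Let $A$ act on each $K_i$ as multiplication by $\theta_i$. Define $B(k_0,(k_i)_i)=(k_0,(J_ik_0)_i)$, and set
$$T_0=1,\qquad T_1=A,\qquad T_2=A^2+B.$$

These operators commute with the projections $U_X\to U_Y$ for $Y\subseteq X$. They are block triangular. Their diagonal blocks on $K_i$ are the multiplications by the coordinates of $v_i$, where $v_0=(1,\theta_0,\theta_0^2+1)$ and $v_i=(1,\theta_i,\theta_i^2)$ for $i\ge1$. The coordinates of each $v_i$ are linearly independent over $F$. Hence
$$\text{every nontrivial }F\text{-linear combination of }T_0,T_1,T_2\text{ is invertible.}\tag{6}$$

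**Lemma 4.2.** *Let $\psi:U_X\to U_Y$ be a linear map that commutes with $A$ and maps $\operatorname{im}B$ into $\operatorname{im}B$. Then $\{i\in X:\psi(1_i)\ne0\}$ is $\emptyset$ or $Y$. This applies in particular if $\psi$ commutes with $T_1$ and $T_2$.*

*Proof.* The $K_i$ are pairwise nonisomorphic simple $F[A]$-modules. So $\psi$ acts on $K_i$ as multiplication by some $\gamma_i\in K_i$ for $i\in\{0\}\cup(X\cap Y)$, and it annihilates the other summands. Put $\gamma_j=0$ for $j\in Y\setminus X$. The condition on $B$ says that $\gamma_jJ_j(k)=J_j(\gamma_0k)$ for $j\in Y$ and $k\in K_0$. Thus, for $j\in Y$, we have $\gamma_j=0$ if and only if $\gamma_0=0$. ∎

**Proposition 4.3.** *A semigroup variety containing a nonabelian finite $p$-group is Q-universal.*

*Proof.* Write $U=U_X$, and let $E=F^3$ have basis $e_0,e_1,e_2$. For $u\in U$ and $\mu\in E^*$, put
$$r(u)=\sum_ke_k\otimes T_ku,\qquad T_\mu=\sum_k\mu(e_k)T_k.$$
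Applying $\mu$ to the first factor of $r(u)$ gives $T_\mu u$. By (6), every nonzero $r(u)$ has tensor rank three.

Let $W=(E\otimes U)/r(U)$, and let $S_X=E\times U\times W$ with the product
$$(e,u,w)(e',u',w')=(e+e',\ u+u',\ w+w'+e\otimes u').$$
This is a group of class two with derived subgroup $W$. Its exponent is $p$, or $4$ if $p=2$. Among groups of class at most two, every variety is defined by laws $x^a=1$ and $[x,y]^b=1$ [15]. So $S_X$ lies in the variety generated by any $p$-group of class exactly two, and hence in the given variety.

As $T_0=1$, we may identify $W$ with $(e_1\otimes U)\oplus(e_2\otimes U)$. The projections therefore give (A). The $i$th marked pair consists of the identity and $e_1\otimes1_i\in W$.

Let $h:S_X\to S_Y$ be nontrivial on $W$. It induces a linear map $\psi:E\oplus U\to E\oplus U'$ with $h(e\otimes u)=[\psi e,\psi u]$. Here the bracket is the commutator map, $[(e,u),(e',u')]=e\otimes u'-e'\otimes u\in W'$. The bracket vanishes on $\psi E$ and on $\psi U$, whereas $[\psi E,\psi U]\ne0$. Moreover,
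$$\sum_k[\psi e_k,\psi T_ku]=0\qquad(u\in U).\tag{7}$$

Both $\psi E$ and $\psi U$ have dimension at least two. Indeed, if $\psi e=\mu(e)v$ with $\mu\ne0$, then (7) reads $[v,\psi T_\mu u]=0$, so $[\psi E,\psi U]=0$ by (6). If $\psi u=\lambda(u)v$ with $\lambda\ne0$, then the functionals $\lambda T_k$ are independent by (6), and (7) gives the same contradiction.

By the rank condition, the bracket of $(e,u)$ and $(e',u')$ vanishes only if $e\otimes u'=e'\otimes u$ as tensors. This means that the two vectors are dependent, or both lie in $E$, or both lie in $U'$. Consequently, one of $\psi E$ and $\psi U$ lies in $E$ and the other in $U'$.

Suppose that $N=\psi E\subseteq U'$ and $\psi U\subseteq E$. By (7), there is a linear map $\nu:U\to U'$ such that
$$\sum_k\psi T_ku\otimes\psi e_k=r(\nu u).$$
Comparing components gives $\nu U\subseteq N$ and $A\nu U\subseteq N$. Choose $\mu\in E^*$ such that $\lambda=\mu\psi|_U\neq0$. Then $T_\mu\nu u=\sum_k\lambda(T_ku)\psi e_k$ ranges over all of $N$, so $\nu U=N$. Thus $N$ is an $A$-invariant subspace of dimension two or three, which is impossible.

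Hence $g=\psi|_E$ is an endomorphism of $E$, and $\psi U\subseteq U'$. Now (7) gives
$$\sum_kge_k\otimes\psi T_ku=r(\nu u)\tag{8}$$
for a linear map $\nu$. If $g$ were singular, the rank condition would give $\nu=0$. Applying a functional $\mu$ with $\mu g\ne0$ would then give $\psi U=0$. So $g$ is invertible.

We claim that $g$ is scalar. Let $(g_{lk})$ be its matrix, and put $R_l=\sum_kg_{lk}T_k$. By (8), $\psi R_l=T_l\nu$, whence
$$\psi R_lR_0^{-1}=T_l\psi\qquad(l=1,2).\tag{9}$$
So $\psi|_U$ is a nonzero homomorphism between two modules, each given by a pair of operators. The composition factors of the first are fields $K_i$, on which the operators act by the affine coordinates of the projective point $gv_i$. These factors are simple because the coordinates lie outside $F$ and the degree of $K_i$ is prime. The factors of the second module are given in the same way by the points $v_i$.

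The two modules share a composition factor, and by dimension it has the same index $i$ on both sides. Comparing annihilators in $F[x,y]$, we obtain an automorphism $\sigma$ of $K_i$ with $\sigma(v_i)=gv_i$ as projective points. Since $\sigma$ commutes with $g$, its power with exponent $|\mathrm{GL}_3(F)|$ fixes $\theta_i$. The choice of the degrees forces $\sigma=1$.

Thus $gv_i=cv_i$ for some $c\in K_i$. The eigenvalue $c$ has degree at most three over $F$, so $c\in F$. The coordinates of $v_i$ are independent over $F$, so $g=c$, as claimed.

By (9), $\psi|_U$ now commutes with $T_1$ and $T_2$. Since $h(e_1\otimes1_i)=c\,e_1\otimes\psi(1_i)$, Lemma 4.2 gives (B). ∎

The next proof uses the classical encoding of operators by their graphs, as in [4].

**Proposition 4.4.** *A variety containing $P$ and a nonabelian finite group is Q-universal.*

*Proof.* Let $G$ be a nonabelian finite group of least order in the variety. By Proposition 4.3, we may assume that its order is not a prime power. All proper subgroups and proper quotients of $G$ are abelian. By [14], $G=L\rtimes C$, where $L$ is an elementary abelian $p$-group, $C$ has prime order different from $p$, and no nonidentity element of $C$ fixes a nonzero vector of $L$.

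Put $U=U_X$ and $W=U\oplus U$. Let $V_2=U\oplus0$ and $V_3=0\oplus U$, and let $V_4,V_5,V_6$ be the graphs of $T_0,T_1,T_2$. By (6), any two of these five subspaces are complementary.

Let $\Delta$ be a set of $20$ elements, each with a *type* $k(\delta)\in\{2,\dots,6\}$, such that exactly $k$ elements have type $k$. For $\delta\in\Delta$, let $L_\delta=L\otimes U$, with $C$ acting on the first factor. The group
$$\Gamma=\prod_{\delta\in\Delta}(L_\delta\rtimes C)$$
embeds in a power of $G$. A fixed nonzero functional on $L$ gives surjections $L_\delta\to U\cong V_{k(\delta)}$. Let $\pi:\bigoplus_\delta L_\delta\to W$ be their sum, and let $H=\ker\pi$.

By (1), $S_X=\mathcal N(\Gamma,\Gamma/H)$ lies in the variety. The projections give (A), because the subgroup $H$ for $X\cup Y$ is the intersection of the preimages of those for $X$ and $Y$. The $i$th marked pair consists of the cosets $H$ and $\pi^{-1}(1_i,0)$.

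Let $h:S_X\to S_Y$ separate a marked pair. If $h(0)$ were the identity of $\Gamma'$, then $h$ would be constant. So $h(0)=0$, and some coset is sent to a coset. By transitivity, $h$ maps $\Gamma$ into $\Gamma'$ and all cosets to cosets. After composing with an automorphism of the form $\gamma\mapsto c^{-1}\gamma c$, $\omega\mapsto c^{-1}\omega$, we may assume that the coset $H$ is sent to the coset $H'$.

Then $h$ maps the subgroup $H$ into $H'$. It also maps $\bigoplus L_\delta$ into the normal Sylow $p$-subgroup $\bigoplus L'_\delta$. It therefore induces a nonzero linear map $\varphi:W\to W'$.

Let $\Delta_\delta$ be the set of $\varepsilon\in\Delta$ for which $h(L_\delta)$ has nonzero projection to $L'_\varepsilon$. Then
$$\varphi(V_{k(\delta)})\subseteq\sum_{\varepsilon\in\Delta_\delta}V'_{k(\varepsilon)}.\tag{10}$$
The sets $\Delta_\delta$ are pairwise disjoint. Indeed, let $\varepsilon\in\Delta_\delta$. As $L_\delta=[L_\delta,C]$, the image of $L_\delta\rtimes C$ in $L'_\varepsilon\rtimes C$ is nonabelian. It contains an element outside $L'_\varepsilon$, and such an element centralizes no nonzero vector of $L'_\varepsilon$. The other $L_{\delta'}$ commute with $L_\delta\rtimes C$, so they have zero image in $L'_\varepsilon$.

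Suppose that $\varphi(V_k)=0$ for some $k$. Then $\varphi(V_l)=\varphi(W)$ for all $l\ne k$. So a fixed nonzero $w\in\varphi(W)$ lies in the right side of (10) for at least $14$ elements $\delta$. Since $w$ lies in at most one $V'_l$, at most six of the corresponding sets $\Delta_\delta$ are singletons. Together these sets have at least $6+2\cdot8>20$ elements, a contradiction.

Hence every $\Delta_\delta$ is nonempty, and these sets partition $\Delta$ into singletons. By (10), the type of the element of $\Delta_\delta$ depends only on the type of $\delta$. The resulting map on types is onto, hence bijective, and counting elements shows that it is the identity. Thus $\varphi(V_k)\subseteq V'_k$ for all $k$. This means that $\varphi=\psi\oplus\psi$, where $\psi$ commutes with $T_1$ and $T_2$. Lemma 4.2 gives (B). ∎

## 5 Varieties that are not Q-universal

It remains to describe the varieties that avoid the preceding examples. The reduction follows the pattern of [10, 13]. The first lemma is essentially due to Golubov and Sapir [10].

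**Lemma 5.1.** *If $\mathsf N\not\subseteq\mathsf V$, then for some $n\ge2$ the variety $\mathsf V$ satisfies $x^{n+2}=x^2$ and one of*
$$xy=(xy)^{n+1},\qquad xy=x^{n+1}y,\qquad xy=xy^{n+1}.$$

*Proof.* Take an identity of $\mathsf V$ that fails in $\mathsf N$. After multiplying by a new letter if necessary, it has the form $xy=w$ with $w\notin\{xy,yx\}$. We may arrange that $w=uxyv$, where $u$ and $v$ are words in $x,y$ and $uv$ is nonempty:

- if $w$ contains other letters, substitute $(xy)^2$ for them;
- if $w$ is a power of $x$, then $xy=xy^2$ follows, and dually for a power of $y$;
- if $w=y^ax^b$ with $a,b\ge1$, apply the identity again to the product $y^a\cdot x^b$.

Putting $y=x$ gives $x^{n+2}=x^2$ for some $n\ge2$. If $u$ contains no $y$ and $v$ contains no $x$, then $xy=u^nxyv^n$ yields the second or the third identity.

Otherwise $yx$ is a factor of $w$, so $st\mathrel{\mathcal J}ts$ holds throughout $\mathsf V$. The word $w$ has a factor of length three that contains both letters. Up to a cyclic shift and an exchange of the letters, this factor is $xyx$. Hence $st\le_{\mathcal J}sts$ for all $s,t$. Applying this twice gives
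$$st\le_{\mathcal J}(st)s\le_{\mathcal J}(st)s(st)\mathrel{\mathcal J}s(st)^2.$$
Thus $st$ lies in a subgroup, which is the first identity. ∎

For the rest of the section we assume that $\mathsf V$ satisfies $x^{n+2}=x^2$, with $n\ge2$.

**Lemma 5.2.** *If $\mathsf V$ satisfies $xy=(xy)^{n+1}$ and $\mathsf{LM}\not\subseteq\mathsf V$, then $\mathsf V$ satisfies $xy=x^{n+1}y$.*

*Proof.* Take an identity of $\mathsf V$ that fails in $\mathsf{LM}$. After multiplying by new letters, its sides begin with the same letter $x$ and have different second letters. One of these, say $y$, differs from $x$. Substituting $x$ for all letters other than $y$ gives an identity $xyu=x^2v$, with $u$ and $v$ words in $x,y$.

Let $s,t\in S\in\mathsf V$. The semigroup $S^2$ is completely regular, so its $\mathcal J$-classes form a semilattice. We have
$$(st)^3=(sts)(tst),\qquad(sts)^2=(st)s^2(ts),\qquad(tst)^2=(ts)t^2(st).$$
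So the class of $st$ lies below those of $s^2$, $ts$ and $t^2$. Therefore $st\mathrel{\mathcal R}stw$ for every word $w$ of even length in $s,t$. Taking $w=u(s,t)^2$ gives $st\in s^2S^1$, and hence $s^nst=st$. ∎

**Lemma 5.3.** *Suppose that $\mathsf V$ satisfies $xy=x^{n+1}y$ but not $xy=(xy)^{n+1}$. Then:*

1. *the group elements of each $S\in\mathsf V$ form a left ideal;*
2. *$P\in\mathsf V$;*
3. *if $\mathsf{RA}\not\subseteq\mathsf V$, then $ez=fz$ whenever $z\in S\in\mathsf V$ and $\{e,f\}$ is a right zero subsemigroup of $S$.*

*Proof.* If $t=t^{n+1}$, then $st=(st)t^n=(st)^{n+1}t^n=(st)^{n+1}$. This proves the first claim.

Choose a product $a=st$ that is not a group element, and put $e=s^n$, so that $ea=a$. In the subsemigroup generated by $e$ and $a$, consider the products in which $a$ occurs before the last position. They form an ideal. Each of them can be written so as to end in $e$ or in $a^2$, and hence is a group element. The ideal therefore contains neither $a$ nor $e$, and the Rees quotient is $P$.

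For the third claim, suppose that $ez\ne fz$. The semigroup $T=\mathcal N(\{e,f\},S)$ is a Rees quotient of the subsemigroup $(\{e,f\}\times\{\mathbf e\})\cup(S\times\{\mathbf a,0\})$ of $S\times P$. So $T\in\mathsf V$.

Consider an identity of $T$. Evaluating at $e$, $f$ and $0$ shows that its sides have the same letters and the same last letter, so it has the form $uy=vy$. Now send $y$ to the point $z$ and the other letters into $\{e,f\}$. This shows that $y$ occurs in both of $u,v$ or in neither. In the latter case, it also shows that $u$ and $v$ are both empty or end in the same letter. Every identity with these properties holds in $\mathcal N(M,\Omega)$ for every right zero semigroup $M$. Hence $\mathsf{RA}\subseteq\mathsf V$. ∎

**Proposition 5.4.** *Suppose that $\mathsf V$ contains none of the nine basic varieties and that its completely simple members are orthodox. Then, up to duality, either $\mathsf V$ consists of inflations of normal orthogroups, or $\mathsf V$ contains $P$ and satisfies $xy=x^{n+1}y$ and $x^ny^nz=y^nx^nz$ for some $n$.*

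*Proof.* Take $n$ from Lemma 5.1. By (F1), the completely regular members of $\mathsf V$ are normal orthogroups.

If $\mathsf V$ satisfies $xy=(xy)^{n+1}$, then Lemma 5.2 and its dual give $xy=x^{n+1}y^{n+1}$. The map $s\mapsto s^{n+1}$ then exhibits each $S\in\mathsf V$ as an inflation of the normal orthogroup $S^2$.

Otherwise, up to duality, Lemma 5.3 applies. Since $P\in\mathsf V$ and $\mathsf{PL}\not\subseteq\mathsf V$, all left zero semigroups in $\mathsf V$ are trivial. The group elements of any $S\in\mathsf V$ form a normal orthogroup, so its idempotents form a right normal band. For idempotents $e$ and $f$, the set $\{ef,fe\}$ is therefore a right zero semigroup. Lemma 5.3 gives $efz=fez$. ∎

*Proof of Theorem 2.* By Propositions 3.1 and 3.2, $\mathsf V$ contains none of the nine basic varieties. It is periodic by Lemma 5.1, so its completely simple members are orthodox by Proposition 4.1. Proposition 5.4 gives the structural statements, and Propositions 4.3 and 4.4 give the statements about finite groups. ∎

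## 6 Applications

A monoid in a variety of type (a), (b) or (c) is completely regular and has commuting idempotents. Theorem 2 therefore has the following consequence.

**Corollary 6.1.** *Every monoid that is not a Clifford semigroup generates a Q-universal variety of semigroups.*

We turn to Theorem 3. Its finiteness assertion falls within the scope of Sapir's classification [19]. We give a direct proof.

**Lemma 6.2.** *Let $S$ be a finite semigroup satisfying one of the systems in Theorem 3. Then its idempotents form a normal band $E(S)$, and $S$ embeds in a product of $E(S)$ and subsemigroups of $S$ with at most five elements.*

*Proof.* In each case, $s\mapsto s^2$ is a retraction onto the normal band $E(S)$. It remains to separate distinct $a,b$ with $a^2=b^2$. If $a\notin S^2$, the map that fixes $a$ and sends everything else to $a^2$ does this. So we may assume that $a,b\in S^2$. This is impossible under the first system. By duality, we may therefore assume the second, which says that the left translations of $S$ are commuting idempotent maps.

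The set $F=\{s:sa=a\}$ is nonempty. Let $e\in F$ be the square of the product of its elements, and define $e'$ similarly for $b$. If $eb=a$ and $e'a=b$, then $a=ee'a=e'ea=b$. So we may assume that $eb\ne a$. Then $a\ne a^2$, since otherwise $a\in F$ and $eb=eab=eb^3=a$.

Put $G=\{s:es=a\}$, so that $a\in G$ and $b\notin G$. An element $s\in F\cap G$ would give $a^2=esa=a$, so $F$ and $G$ are disjoint. Because the left translations are commuting idempotents,
$$st\in F\iff s,t\in F,\qquad st\in G\iff s\in F\text{ and }t\in G.$$
Sending $F$ to $\mathbf e$, $G$ to $\mathbf a$ and the rest to $0$ thus defines a homomorphism $\psi:S\to P$ that separates $a$ from $b$. If $af=a^2$ for some idempotent $f\in F$, then $\{f,a,a^2\}\cong P$ and we are done.

Suppose there is no such $f$, and let $R=\{r_0,r_1\}$ be a right zero semigroup. For every idempotent $f\in F$, the subsemigroup $\{f,a,af,a^2\}$ is then isomorphic to
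$$T=\{(\mathbf e,r_0),(\mathbf a,r_1),(0,r_0),(0,r_1)\}\le P\times R.$$
Fix $z$ in the minimal ideal of $S$, which is a right zero semigroup. Then $zst=zt$ for all $s,t$. In particular, $zs=za$ for $s\in G$.

If $zf\ne za$ for all $f\in F$, send $s$ to $(\psi s,r_1)$ when $zs=za$, and to $(\psi s,r_0)$ otherwise. This is a homomorphism into $T$.

Otherwise $zf=za$ for some $f\in F$, which we may take to be idempotent. Then $\{f,a,af,a^2,za\}$ is isomorphic to $T^0$, that is, $T$ with a zero adjoined. The set $C=\{s:sa^2=a^2\}$ contains $F$ and $G$, and $st\in C$ if and only if $s,t\in C$. For $s,t\in C$ we have $a(st)^2=at^2$. Moreover, $as^2=a^2$ holds for all $s\in G$ and for no $s\in F$. Send $s\in C$ to $(\psi s,r_1)$ when $as^2=a^2$, and to $(\psi s,r_0)$ otherwise. Send the elements outside $C$ to the adjoined zero. This is a homomorphism into $T^0$.

In both cases $a$ and $b$ are separated. ∎

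We can now prove a more precise form of Theorem 3.

**Theorem 6.3.** *For a combinatorial semigroup variety $\mathsf V$, the following are equivalent:*

- *(i) $\mathsf V$ is not Q-universal;*
- *(ii) $\mathsf V$ contains none of the nine basic varieties;*
- *(iii) $\mathsf V$ satisfies one of the three systems in Theorem 3;*
- *(iv) $L_q(\mathsf V)$ is finite.*

*Proof.* Section 3 gives (i)⇒(ii). Under (ii), Lemma 5.1 and the absence of nontrivial groups give $x^2=x^3$. The completely simple members of $\mathsf V$ are rectangular bands, so Proposition 5.4 yields (iii).

Under (iii), $\mathsf V$ is locally finite. By Lemma 6.2, each subquasivariety is generated by its normal bands and its members of order at most five. Hence (iv) follows from (F2). Finally, (iv)⇒(i) is clear. ∎

In particular, one can decide in polynomial time, from the multiplication table of a finite aperiodic semigroup, whether it generates a Q-universal variety.

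*Proof of Theorem 4.* Let $\mathsf V$ be generated by a finite semigroup $S$, and suppose that it is not Q-universal. Every finite group in $\mathsf V$ is a quotient of a subgroup of a finite power of $S$. As $\mathsf V$ is locally finite, all its groups lie in the variety generated by the product $G$ of the maximal subgroups of $S$.

In case (a) of Theorem 2, the Sylow subgroups of $G$ are abelian, and (F3) applies. In case (b), all groups in $\mathsf V$ are abelian. The left translations of any member of $\mathsf V$ form a completely regular semigroup in $\mathsf V$ with commuting idempotents. This is a Clifford semigroup with abelian subgroups, so it is commutative. Hence $xyz=yxz$ holds, and (F3) applies again. Case (c) is dual. ∎

The converse of Theorem 4 is false, as the next result shows. The idea of storing linear operators in the layers of abelian $p$-groups comes from the representation theory of their subgroups; compare [18].

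**Proposition 6.4.** *For every prime $p$, the variety of commutative semigroups satisfying $x^{p^5+1}=x$ is finitely generated, residually finite and Q-universal.*

*Proof.* The variety is generated by the cyclic group of order $p^5$ with a zero adjoined, and it is residually finite by (F3).

Choose a basis of each $K_i$ containing $1_i$, and lift the blocks of $A$ and $B$ to integer matrices, independently of $X$. Let $U(a)$ be the free $\mathbb Z/p^a$-module on the resulting basis of $U_X$. Put $G=U(5)\oplus U(3)\oplus U(1)$ and $H=U(5)\oplus U(3)$, and define
$$\delta=\begin{pmatrix}p&p^2&0\\1&pA&p^2B\end{pmatrix}:G\to H.$$
Let $S_X$ be the Clifford semigroup $G\sqcup H$ with linking homomorphism $\delta$. The projections give (A). The $i$th marked pair consists of $0$ and $p^41_i$ in the summand $U(5)$ of $G$. Both lie in $\ker\delta$.

A homomorphism $S_X\to S_Y$ that identifies the two idempotents collapses $\ker\delta$. Any other homomorphism is given by additive maps $\alpha:G\to G'$ and $\beta:H\to H'$ with $\beta\delta=\delta'\alpha$. Represent their components $U(b)\to U'(a)$ by integer matrices $\alpha_{ab}$ and $\beta_{ab}$. These are divisible by $p^{a-b}$ when $a>b$.

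Compare the entries $(5,5)$, $(5,3)$, $(3,5)$, $(3,3)$ and $(3,1)$ of $\beta\delta=\delta'\alpha$, and divide by $p$, $p^2$, $1$, $p$ and $p^2$ respectively. Modulo $p$ we obtain
$$\beta_{55}\equiv\alpha_{55},\quad\beta_{55}\equiv\alpha_{33},\quad\beta_{33}\equiv\alpha_{55},\quad\beta_{33}A\equiv A\alpha_{33},\quad\beta_{33}B\equiv B\alpha_{11}.$$
So the reduction $\psi$ of $\alpha_{55}$ modulo $p$ satisfies the hypotheses of Lemma 4.2. The $i$th marked pair is separated exactly when $\psi(1_i)\ne0$, which gives (B). ∎

## 7 Final remarks

Our classification is complete for combinatorial varieties, but not in the presence of groups. Theorem 2 confines the remaining question to varieties of types (a)–(c). Proposition 6.4 shows that some of these are Q-universal although their groups are abelian of bounded exponent. We do not know whether $p^5$ can be replaced there by $p^4$.

The proof of Theorem 4 uses finite generation only to control the groups in the variety. The theorem therefore holds for every semigroup variety whose groups generate a finitely generated variety. To go further, one would have to treat periodic group varieties that are not finitely generated although all their finite $p$-groups are abelian.
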